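\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\vp{\varphi}
\def\e{\varepsilon}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\tr{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Ends of shrinking solitons]{Ends of Four-Dimensional Shrinking Solitons with Half Nonnegative Isotropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete noncompact four-dimensional gradient shrinking Ricci soliton with bounded scalar curvature and half nonnegative isotropic curvature is either covered by one of the four noncompact K\"ahler solitons, or has only ends asymptotic to round cylinders or to cones whose links have sectional curvature greater than one. This gives a Riemannian characterization of $\Sp^2\times\R^2$ and the soliton of Bamler, Cifarelli, Conlon and Deruelle.
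\end{abstract}
\maketitle

\section{Introduction}

A complete Riemannian manifold $(M,g)$ is a gradient shrinking Ricci soliton, or a shrinker, if some smooth function $f$ solves
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\tfrac12g.
\end{equation}
On an oriented four-manifold, let $A=W^++\frac S{12}\operatorname{id}$ be the self-dual block of the curvature operator, where $S$ is the scalar curvature, and let $A_1\le A_2\le A_3$ be its eigenvalues. The metric has \emph{half nonnegative isotropic curvature} if $A_1+A_2\ge0$, and \emph{half positive isotropic curvature} if the inequality is strict. The Ricci flow preserves these conditions \cite{H97}. Hence the Type I singularities of a flow that starts from such a metric are modelled on shrinkers with bounded curvature and $A_1+A_2\geq0$ \cite{Na,EMT}.

When the strict inequality holds for both orientations, Li, Ni and Wang \cite{LNW} showed that a shrinker is a quotient of $\Sp^4$ or $\Sp^3\times\R$. Brendle and Tsiamis \cite{BT} recently obtained the analogous statement in higher dimensions under uniformly positive isotropic curvature. The one-sided condition allows many more examples, since every K\"ahler shrinker satisfies it. The noncompact K\"ahler shrinker surfaces are the Gaussian soliton $\R^4$, the cylinder $\Sp^2\times\R^2$, the FIK soliton \cite{FIK} and the BCCD soliton \cite{BCCD}; see \cite{CDS,CCD,BCCD,LW}. Cao and Xie \cite{CX1,CX2} began the study of the remaining, half positive, case. They proved that $A>0$, bounded $A$ from below by a quadratically decaying function, and gave a classification under an extra assumption on the Ricci tensor.

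The geometry at infinity of these solitons has remained undetermined, even when $S$ is bounded. For four-dimensional shrinkers with bounded $S$, Munteanu and Wang \cite{MW15,MW19} proved that the soliton is conical if $S\to0$. If $S$ is bounded below by a positive constant, they proved that each end is modelled on $\Sp^3\times\R$ or $\Sp^2\times\R^2$. A general end need not a priori fall under either hypothesis. We settle this question under half nonnegative isotropic curvature, and we show that every end other than a positively curved cone or a round cylinder forces the whole soliton to be K\"ahler. The curvature condition is needed only on the end in question.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a complete oriented four-dimensional shrinker with bounded scalar curvature. Let $E$ be an end on which $A_1+A_2\ge0$ outside a compact set. Then one of the following holds.
\begin{enumerate}
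\item[(i)] The universal cover of $M$ is $\R^4$, $\Sp^2\times\R^2$, the FIK soliton or the BCCD soliton.
\item[(ii)] For some $c>0$ we have $A_1+A_2\ge cS>0$ on $E$ outside a compact set. Moreover, $E$ is asymptotic either to a round cylinder $(\Sp^3/\Gamma)\times\R$, or to a cone $d\rho^2+\rho^2h$ with $\Ric_h>2h$.
\end{enumerate}
If $A_1+A_2\ge0$ on all of $M$ and \textup{(i)} fails, then $A_1\ge cS$ on $M$ for some $c>0$, and the link of every conical end has sectional curvature greater than one.
\end{theorem}

In particular, an end modelled on $\Sp^2\times\R^2$ occurs only for quotients of $\Sp^2\times\R^2$ and of the BCCD soliton (Corollary \ref{cor}).

Theorem \ref{main} is not a full classification of shrinkers with half positive isotropic curvature. It does not address the compact case or unbounded scalar curvature, and we do not know whether case (ii) contains anything besides quotients of $\Sp^3\times\R$.

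\section{Preliminaries}

Here we record the facts needed later and outline the argument. The scalar curvature of a shrinker is nonnegative \cite{Ch}, and it is positive unless the shrinker is the Gaussian soliton \cite{PRS}. The Gaussian soliton falls under (i). So from now on $M$ is four-dimensional and noncompact, and $S$ is positive and bounded. The letter $K$ denotes large constants depending on the soliton, which may change from line to line.

Write $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. After a constant is added to $f$, the standard soliton identities give
\begin{equation}\label{ident}
S+|\nabla f|^2=f,\qquad \Delta_ff=2-f,\qquad \Delta_fS=S-2|\Ric|^2,
\end{equation}
\begin{equation}\label{radial}
|\Rm(\cdot,\cdot,\cdot,\nabla f)|\le2|\nabla\Ric|.
\end{equation}
In particular, for each $p>0$,
\begin{equation}\label{power}
\Delta_ff^{-p}=pf^{-p}+O(f^{-p-1})\qquad\text{as }f\to\infty.
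\end{equation}

\begin{lemma}\label{known}
Under the standing assumptions the following hold.
\begin{enumerate}
\item[(a)] \textup{\cite{CZ}} The function $f$ is proper and $\int_Me^{-f}<\infty$.
\item[(b)] \textup{\cite{CLY}} $S\ge K^{-1}f^{-1}$.
\item[(c)] \textup{\cite{MW15}} $|\Rm|\le KS$. In particular the curvature is bounded.
\item[(d)] \textup{\cite{Na}} $M$ is noncollapsed, so its injectivity radius is bounded below.
\end{enumerate}
\end{lemma}

Fix $a_0\geq1+\sup S$. On $\{f\ge a_0\}$ we have $|\nabla f|^2\ge f/a_0$. The ends of $M$ are therefore the finitely many components $E$ of this set. For $a\ge a_0$ put
$$E(a)=E\cap\{f\ge a\},\qquad \Sigma_a=E\cap\{f=a\}.$$
Each $\Sigma_a$ is closed and connected, and $E(a)\cong\Sigma_a\times[a,\infty)$.

Let $\chi_s$ be the flow of $\nabla f$. For $t=-e^{-s}$ set
$$g(t)=|t|\,\chi_s^*g,\qquad u_t=|t|\,f\circ\chi_s .$$
Then $g(t)$, $t<0$, is a Ricci flow with $g(-1)=g$ and $|\Rm_{g(t)}|\le K/|t|$. By Shi's estimates, every derivative of the curvature of $g$ is bounded. From \eqref{soliton} and \eqref{ident}, with all quantities computed in $g(t)$,
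\begin{equation}\label{ut}
\partial_tu_t=-|t|S_{g(t)},\qquad |\nabla u_t|^2=u_t-t^2S_{g(t)},\qquad \nabla^2u_t=\tfrac12g(t)-|t|\Ric_{g(t)}.
\end{equation}

\begin{lemma}\label{gradS}
$|\langle\nabla f,\nabla S\rangle|\le KS\sqrt f$.
\end{lemma}
\begin{proof}
Let $y(s)=S(\chi_s(x))=|t|S_{g(t)}(x)$. Then $y''(0)$ is a linear combination of $S$, $\partial_tS$ and $\partial_t^2S$ at $(x,-1)$, so it is bounded independently of $x$. Since $\chi_s$ is a flow, $|y''|\le K$ on $\R$. As $y\ge0$, Taylor's formula gives $y'(0)^2\le2Ky(0)$. Thus $|\langle\nabla f,\nabla S\rangle|\le K\sqrt S$, and Lemma \ref{known}(b) finishes the proof.
\end{proof}

With respect to $\wedge^2=\wedge_+\oplus\wedge_-$, the curvature operator has the form
$$\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad \tr A=\frac S4,\qquad |\Ric|^2=\frac{S^2}4+4|B|^2 .$$
Let $B_1\le B_2\le B_3$ be the singular values of $B$, and put $\psi=A_1+A_2$. On a shrinker, Hamilton's evolution equation \cite{H86} becomes
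\begin{equation}\label{eqA}
\Delta_fA=A-2(A^2+2A^\#+BB^t),
\end{equation}
where $A^\#$ is the cofactor matrix. It has the following consequence; see \cite{H86,H97} and \cite[Proposition 3.1]{NW}.

\begin{proposition}\label{hamilton}
The locally Lipschitz functions $\psi$ and $A_1$ satisfy, as distributions,
\begin{align*}
\Delta_f\psi&\le\psi-2\,(A_1^2+A_2^2+2\psi A_3+B_1^2+B_2^2),\\
\Delta_fA_1&\le A_1-2\,(A_1^2+2A_2A_3+B_1^2).
\end{align*}
\end{proposition}

We also use three published results.
\begin{itemize}
\item If $\psi>0$ on a complete four-dimensional shrinker, then $A_1>0$ \cite[Proposition 3.1]{CX1}.
\item A complete three-manifold with bounded nonnegative sectional curvature and $\Ric\ge\delta Sg$, $\delta>0$, is flat or compact \cite{ChZ}.
\item An ancient Ricci flow on a closed three-manifold with $\Ric\ge\delta Sg\geq0$ at all times has constant sectional curvature \cite{BHS}.
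\end{itemize}

Our method comes from \cite{LNW}. There one studies a quotient $\vp/\zeta$ of curvature quantities, with $\vp=B_3$ and $\zeta=\sqrt{(A_1+A_2)(C_1+C_2)}$. Nothing is known beforehand about the growth of this quotient. However, if its differential inequality is integrated against the weight $\zeta^2e^{-f}$, the denominator disappears from the cutoff error. All that is needed is $\int\vp^2e^{-f}<\infty$. A device of the same kind appears in \cite{BCN}.

In our setting $C_1+C_2$ has no sign, so we use $S/\psi$ instead. This is not a subsolution in general, because $|B|^2$ drives $S$ and is not controlled by $A$. Following \cite{MW15}, we use \eqref{radial} to see that far out on an end the curvature is that of a product $N^3\times\R$, up to an error $O(f^{-1/2})$. For such products the required inequality is Hamilton's three-dimensional pinching estimate \cite{H82}.

An additive error of this size would be useless, since $\psi$ might be as small as $f^{-1}$. The main point is that the error enters the inequality for $\psi$ \emph{multiplied by $\psi$}. It can then be absorbed by a bounded modification of the numerator, and the integration argument gives $\psi\ge cS$. Once this is known, every limit at infinity is flat or a round cylinder.

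\section{Proof of Theorem \ref{main}}

We first separate off the K\"ahler case. The next statement is a local form of the alternative in \cite{CX1}.

\begin{proposition}\label{kahler}
Suppose that $\psi\ge0$ on a connected open set $\Omega\subset M$. Then either $\psi>0$ on $\Omega$, or conclusion \textup{(i)} of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
Since $A_3>0$, Proposition \ref{hamilton} gives $\Delta_f\psi\le\psi$ on $\Omega$. By the strong maximum principle, $\psi>0$ or $\psi\equiv0$ there. In the second case the same inequality gives $A_1=A_2=0$. So $A$ has constant rank one on $\Omega$, and $A^\#=0$.

Let $\phi$ be a local section of $\ker A$. Differentiating $A\phi=0$ twice and using \eqref{eqA}, we get
$$2\sum_i\langle A\nabla_i\phi,\nabla_i\phi\rangle=\langle(\Delta_fA)\phi,\phi\rangle=-2|B^t\phi|^2\le0 .$$
Hence $\ker A$ is parallel, and so is the line orthogonal to it. That line is locally spanned by a parallel self-dual two-form. Solitons are real analytic \cite{Iv}, so the form extends to a parallel form on the universal cover. The universal cover is thus a complete noncompact K\"ahler shrinker with bounded curvature, and it is one of the four listed in (i) by \cite{BCCD}.
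\end{proof}

Put
$$V=\frac{2|\Ric|^2}S-1,\qquad\text{so that}\qquad \Delta_fS+VS=0 .$$

\begin{proposition}\label{super}
There is a constant $K_0$ with the following property. Let $\zeta$ be $\psi$ or $A_1$, and suppose that $\zeta>0$ on $E(a)$. Then, as distributions in the interior of $E(a)$,
\begin{equation}\label{supereq}
\Delta_f\zeta+\big(V-K_0f^{-1/2}\big)\zeta\le0 .
\end{equation}
\end{proposition}
\begin{proof}
At a point of $E$ choose an oriented orthonormal frame $e_0,\dots,e_3$ with $e_0=\nabla f/|\nabla f|$. Use the bases
$$\omega_i^\pm=\tfrac1{\sqrt2}(e_0\wedge e_i\pm e_j\wedge e_k)$$
of $\wedge_\pm$, where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. In these bases
$$(A+B)_{il}=\sqrt2\,\langle\Rm(\omega_i^+),e_0\wedge e_l\rangle .$$
By \eqref{radial} and the bound on $\nabla\Ric$, we have $|A+B|\le Kf^{-1/2}$.

For either choice of $\zeta$ we have $\psi>0$, so the singular values of $A$ are $|A_1|\le A_2\le A_3$. Also $|B|^2-|A|^2=\langle B+A,B-A\rangle$, and $|B-A|\le KS$ by Lemma \ref{known}(c). Hence there is a constant $K_1$ such that $\e=K_1f^{-1/2}$ satisfies
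\begin{equation}\label{err}
B_1\ge|A_1|-\e,\qquad B_2\ge A_2-\e,\qquad |B|^2\le|A|^2+\e S .
\end{equation}
With $T=\tr A=S/4$, the last inequality gives
\begin{equation}\label{Vbound}
V+1=2T+\frac{2|B|^2}T\le\frac{2(T^2+|A|^2)}T+8\e .
\end{equation}

Write the relevant inequality of Proposition \ref{hamilton} as $\Delta_f\zeta\le\zeta-2\beta$. We claim that
\begin{equation}\label{claim}
\beta\ge\frac{T^2+|A|^2}T\,\zeta-2\e\zeta .
\end{equation}

Suppose first that $\zeta=\psi$, and let $q=A_1^2+A_2^2$. By \eqref{err},
$$B_1^2+B_2^2\ge\tfrac12(\psi-2\e)_+^2\ge\tfrac12\psi^2-2\e\psi .$$
So $\beta\ge\beta_0-2\e\psi$ with $\beta_0=q+2\psi A_3+\frac12\psi^2$. Using $T=\psi+A_3$ and $|A|^2=q+A_3^2$, we find
$$\beta_0T-\psi(T^2+|A|^2)=qA_3+\tfrac12\psi^2A_3-\tfrac12\psi^3 .$$
This is nonnegative, because $q\ge\frac12\psi^2$ and $A_3\ge\frac12\psi$.

Suppose next that $\zeta=A_1$. Then $B_1^2\ge(A_1-\e)_+^2\ge A_1^2-2\e A_1$. So $\beta\ge\beta_0-2\e A_1$ with $\beta_0=2A_1^2+2A_2A_3$, and
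$$\beta_0T-A_1(T^2+|A|^2)=2A_2^2(A_3-A_1)+2A_3^2(A_2-A_1)\ge0 .$$

This proves \eqref{claim} in both cases. Together with \eqref{Vbound} it gives $2\beta\ge(V+1-12\e)\zeta$, which is \eqref{supereq} with $K_0=12K_1$.
\end{proof}

\begin{proposition}\label{pinch}
Let $\zeta$ be $\psi$ or $A_1$. If $\zeta>0$ on $E(a)$, then $\zeta\ge cS$ on $E(a)$ for some $c>0$.
\end{proposition}
\begin{proof}
Since $\zeta/S$ has a positive minimum on compact sets, we may increase $a$ freely. Let $U=V-K_0f^{-1/2}$ and $L=8K_0$, and define
$$\vp=S\,(1+Lf^{-1/2}).$$
Take $a\ge L^2$, so that $S\le\vp\le2S$ on $E(a)$. By \eqref{power} and Lemma \ref{gradS},
\begin{align*}
\Delta_f\vp+V\vp&=LS\,\Delta_ff^{-1/2}-Lf^{-3/2}\langle\nabla f,\nabla S\rangle\\
&\ge LS\big(\tfrac12f^{-1/2}-Kf^{-1}\big).
\end{align*}
For large $a$, the right side is at least $\frac L4f^{-1/2}S\ge K_0f^{-1/2}\vp$. Thus
\begin{equation}\label{subeq}
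\Delta_f\vp+U\vp\ge0\qquad\text{on }E(a).
\end{equation}

Let $w=\vp/\zeta$, and let $\theta\ge0$ be a Lipschitz function with compact support in the interior of $E(a)$. Test \eqref{subeq} against $\zeta\theta e^{-f}$ and \eqref{supereq} against $\vp\theta e^{-f}$, and subtract. The terms containing $U$ and $\langle\nabla\vp,\nabla\zeta\rangle$ cancel, which leaves
\begin{equation}\label{weak}
\int\zeta^2\langle\nabla w,\nabla\theta\rangle e^{-f}\le0 .
\end{equation}

Choose $\Lambda>\max_{\Sigma_a}w$ and put $v=(w-\Lambda)_+$, which vanishes near $\Sigma_a$. Let $\eta$ be a compactly supported cutoff function on $M$ that equals one on the ball of radius $r$ about a fixed point and has $|\nabla\eta|\le2/r$. Take $\theta=v\eta^2$ in \eqref{weak}. The Cauchy--Schwarz inequality and the bound $\zeta v\le\vp$ give
$$\int_{E(a)}\zeta^2|\nabla v|^2\eta^2e^{-f}\le4\int_{E(a)}\zeta^2v^2|\nabla\eta|^2e^{-f}\le\frac{16}{r^2}\int_{E(a)}\vp^2e^{-f}.$$
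The last integral is finite by Lemma \ref{known}(a). Letting $r\to\infty$ shows that $v$ is constant on the connected set $E(a)$. Hence $v=0$, and $S\le\vp\le\Lambda\zeta$.
\end{proof}

We now use the pinching to determine the geometry of the end.

\begin{proposition}\label{limit}
Suppose that $\psi\ge cS$ on $E(a)$. Let $x_i\in E$ tend to infinity, with $S(x_i)\to\ell>0$. Then $\ell\le\frac32$, and a subsequence of $(M,g,x_i)$ converges smoothly to $N\times\R$, where $N$ is a spherical space form of scalar curvature $\ell$. Along this subsequence,
\begin{equation}\label{levels}
S\to\ell,\qquad \langle\nabla f,\nabla S\rangle\to-\ell\big(1-\tfrac23\ell\big)
\end{equation}
uniformly on $\Sigma_{f(x_i)}$.
\end{proposition}
\begin{proof}
By Lemma \ref{known} and Hamilton's compactness theorem, a subsequence of $(M,g(t),x_i)$ converges smoothly to a complete Ricci flow $(M_\infty,g_\infty(t))$, $t<0$, with $|\Rm|\le K/|t|$.

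On balls of fixed radius about $x_i$ we have $f/f(x_i)\to1$, because $|\nabla\sqrt f|\le\frac12$. By \eqref{ut}, $u_t-f$ is bounded on $M$, uniformly on compact time intervals. Consider the functions
$$F_{i,t}=\frac{u_t-f(x_i)}{\sqrt{f(x_i)}} .$$
By \eqref{ut} they subconverge to a function $F$ that does not depend on $t$ and satisfies $|\nabla F|=1$ and $\nabla^2F=0$ for every $g_\infty(t)$. In particular $\Ric(\nabla F)=0$, so the vector field $\nabla F$ does not depend on $t$ either. Therefore $M_\infty=N\times\R$ and $g_\infty(t)=h(t)+dF^2$, where $h(t)$ is a complete ancient Ricci flow on a connected three-manifold $N$.

For fixed $s$, the images under $\chi_s$ of these balls lie in $E(a)$ when $i$ is large. So $\psi\ge cS$ holds on the limit at all times. On $N\times\R$ the eigenvalues of $A$ are half those of the curvature operator of $N$, and so $2\psi$ is the smallest eigenvalue of $\Ric_{h(t)}$. Thus
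$$\Ric_{h(t)}\ge2c\,S_{h(t)}\,h(t).$$
The metric $h(-1)$ is not flat, since $\ell>0$. It has bounded curvature, and its sectional curvature is nonnegative by \cite{Ch}. Hence $N$ is compact by \cite{ChZ}, and $h(t)$ has constant positive sectional curvature by \cite{BHS}. Consequently
$$S_{h(t)}=\frac3{2(\tau-t)},\qquad \ell=\frac3{2(\tau+1)},$$
where $\tau\ge0$ because the flow exists for all $t<0$. In particular $\ell\le\frac32$.

Since $N$ is compact and $F_{i,-1}\to F$ in $C^1$, the component of $\{F_{i,-1}=0\}$ through $x_i$ converges to $N\times\{0\}$. This component is $\Sigma_{f(x_i)}$. On it,
$$S\circ\chi_s=|t|S_{g(t)}\longrightarrow\frac3{2(\tau e^s+1)}$$
uniformly for $s$ near zero, together with the derivative in $s$. Evaluating at $s=0$ gives \eqref{levels}.
\end{proof}

\begin{proposition}\label{dich}
If $\psi\ge cS$ on $E(a)$, then $S$ tends either to $0$ or to $\frac32$ at infinity in $E$.
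\end{proposition}
\begin{proof}
Let $m(b)=\max_{\Sigma_b}S$. By Proposition \ref{limit}, $\limsup_{b\to\infty}m(b)\le\frac32$.

Fix $\ell\in(0,\frac32)$. If $b$ is large enough and $m(b)=\ell$, then $\langle\nabla f,\nabla S\rangle<0$ on $\Sigma_b$. Otherwise we could apply Proposition \ref{limit} to maximum points on a sequence of exceptional levels and contradict \eqref{levels}. It follows that $m<\ell$ just to the right of any such $b$. So for large $b$ the function $m$ cannot cross the value $\ell$ upwards. As $\ell$ is arbitrary, $m(b)$ has a limit $\ell_\infty\in[0,\frac32]$.

If $0<\ell_\infty<\frac32$, then by \eqref{levels} the function $\langle\nabla f,\nabla S\rangle$ tends to a negative constant at infinity in $E$. Then $S$ becomes negative along the flow lines of $\nabla f$, which is impossible. If $\ell_\infty=\frac32$, then $S\to\frac32$ by \eqref{levels}. If $\ell_\infty=0$, then $S\to0$.
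\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that (i) fails. By Proposition \ref{kahler}, $\psi>0$ on $E(a)$ for some $a$. By Proposition \ref{pinch}, $\psi\ge cS$ there. Proposition \ref{dich} leaves two cases.

Suppose that $S\to\frac32$ on $E$. By Proposition \ref{limit}, every sequence going to infinity in $E$ has a round shrinking cylinder $(\Sp^3/\Gamma)\times\R$ as a subsequential limit. For a shrinker of bounded curvature, Munteanu and Wang \cite{MW19} proved that one such limit already makes the end smoothly asymptotic to that cylinder.

Suppose that $S\to0$ on $E$. The argument for this case is that of \cite{MW15}, which we include because only one end is involved. By Lemma \ref{known}(c), $\Delta_fS\ge(1-KS)S$. So far out on $E$ we have
$$\Delta_fS\ge\tfrac34S,\qquad \Delta_ff^{-1/2}\le\tfrac34f^{-1/2}.$$
Both functions tend to zero, so the maximum principle gives $S\le Kf^{-1/2}$. Hence $\Delta_fS\ge(1-Kf^{-1/2})S$. By \eqref{power}, the function $z=f^{-1}-f^{-5/4}$ satisfies
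$$\Delta_fz=z-\tfrac14f^{-5/4}+O(f^{-2})\le(1-Kf^{-1/2})z$$
for large $f$. A second application of the maximum principle gives $S\le K/f$ on $E$.

By \eqref{ut}, $|u_t-f|\le K$ for $-1\le t<0$. Far out on $E$, Lemma \ref{known}(b) and (c) now give
$$\frac1{Ku_t}\le S_{g(t)},\qquad |\Rm_{g(t)}|\le\frac K{u_t}\qquad(-1\le t<0).$$
By Shi's local estimates, $g(t)$ and $u_t$ converge smoothly there as $t\to0$. Write the limits as $g(0)$ and $\rho^2/4$. By \eqref{ut},
$$|\nabla\rho|=1,\qquad \nabla^2(\rho^2/2)=g(0).$$
Thus $g(0)=d\rho^2+\rho^2h$ is a cone, and $E$ is asymptotic to it (compare \cite{KW}). This cone satisfies $\psi\ge cS>0$.

Let $k_1\le k_2\le k_3$ be the eigenvalues of the curvature operator of $h$. The eigenvalues of $A$ on the cone are $(k_i-1)/(2\rho^2)$. Hence $k_1+k_2>2$, which means $\Ric_h>2h$. This proves (ii).

Finally, suppose that $\psi\ge0$ on all of $M$ and that (i) fails. Then $\psi>0$ on $M$ by Proposition \ref{kahler}, and so $A_1>0$ by \cite{CX1}. Apply Proposition \ref{pinch} with $\zeta=A_1$ to each of the finitely many ends. The rest of $M$ is relatively compact, so $A_1\ge cS$ on $M$ for some $c>0$. This inequality passes to the cone of any conical end, where it gives $k_1>1$.
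\end{proof}

We end with the characterization announced in the introduction. It assumes no complex structure, and it imposes the sign condition on a single end.

\begin{corollary}\label{cor}
Let $M$ and $E$ be as in Theorem \ref{main}. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the cross-section of $E$ has infinite fundamental group;
\item[(b)] a quotient of $\Sp^2\times\R^2$ is a smooth pointed limit along some sequence going to infinity in $E$;
\item[(c)] $S$ tends neither to $0$ nor to $\frac32$ at infinity in $E$.
\end{enumerate}
Then $M$ is a finite quotient of $\Sp^2\times\R^2$ or of the BCCD soliton.
\end{corollary}
\begin{proof}
In case (ii) of Theorem \ref{main}, the link of a conical end has positive Ricci curvature, and the cross-section of a cylindrical end is a spherical space form. So the cross-section of $E$ has finite fundamental group. In that case, too, $S$ tends to $0$ or $\frac32$, and every limit at infinity is flat or a round cylinder over a three-dimensional space form. Each of (a), (b) and (c) therefore excludes (ii), and (i) must hold.

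The group $\pi_1(M)$ is finite \cite{Wy}. The Gaussian and FIK solitons are asymptotically conical with link $\Sp^3$, so their finite quotients satisfy none of (a), (b) and (c). Only $\Sp^2\times\R^2$ and the BCCD soliton remain.
\end{proof}

\end{document}
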